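\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tp}{top}

\title[Straightening laws and generic initial ideals]{Normal domains with straightening laws need not be Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use multigraded generic initial ideals to put a straightening law on the diagonal algebra of every Cartwright-Sturmfels ideal, and on all its Veronese subrings. From these algebras we build, over every infinite field, normal domains with straightening laws which are not Cohen-Macaulay. We also determine which pairs (depth, dimension) occur for domains with straightening laws. One of the rings in the construction shows that a Veronese subring of a homogeneous algebra with straightening laws need not admit such a structure.
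\end{abstract}

\maketitle

\section*{Introduction}

Algebras with straightening laws, or ASLs, were introduced in \cite{E,DEP} to treat Grassmannians, Schubert varieties and determinantal rings in a uniform way. The classical examples that are domains have very mild singularities, and Eisenbud \cite{E} conjectured that ASL domains are normal with rational singularities. Hibi and Watanabe \cite{HW} found one that is not normal; it has dimension three and is Gorenstein. This left the question whether ASL domains, or at least the normal ones, are Cohen-Macaulay. By a theorem of Conca and Varbaro \cite{CV}, the answer for a given ASL depends only on its poset. So one is asking whether the posets that support a domain, called integral in \cite{H}, are Cohen-Macaulay. Constantinescu, De Negri and Varbaro \cite{CDV} gave a positive answer when the projective variety is nonsingular. Prime ideals with a square-free initial ideal need not be Cohen-Macaulay, by an example of Rajchgot recorded in \cite{CV}, but a straightening law is a much stronger requirement.

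A second question is whether the Veronese subrings of a homogeneous ASL are again homogeneous ASLs. Conca \cite{C} proved this for polynomial rings, by showing that the algebra generated by a product of generic spaces of linear forms is an ASL. Constantinescu \cite{Cs} studied the general question and proved it for the second Veronese subring of Hibi rings and of discrete ASLs.

We answer both questions in the negative. The starting point is the method that Conca, De Negri and Gorla apply to $2$-minors in \cite{CDG3}. One computes a multigraded Hilbert series and recognizes it as that of a radical Borel fixed ideal. This ideal is then forced to be the generic initial ideal. In Theorem~\ref{copies} we apply the method to the ideal obtained by repeating the blocks of variables of an arbitrary Cartwright-Sturmfels ideal. The outcome is a straightening law on the diagonal algebra $T$ and on its Veronese subrings, with no genericity assumption.

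In Theorem~\ref{main} we combine the resulting bases of $T$ with a complete intersection attached to a pencil of curves of genus one. This gives normal ASL domains of depth $4$ and arbitrarily large dimension. The smallest one has $13$ generators and $h$-vector $(1,8,12,4,-1)$. Corollary~\ref{pairs} lists the possible depths of ASL domains. In Theorem~\ref{veronese} we prove that, over $\CC$, the $m$-th Veronese subring of the same complete intersection is not an ASL for any $m\geq 10$. This last proof uses birational geometry instead of initial ideals.

To our knowledge, no normal ASL domain that is not Cohen-Macaulay was known, and the question on Veronese subrings was open. The construction also yields easier examples that are not normal. For those we claim no priority, since we could not consult all of the older literature on ASLs, in particular \cite{T}.

\section{Preliminaries}\label{prelim}

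Throughout, $K$ is an infinite field. Let $S=K[z_{ij} : 1\leq i\leq v,\ 0\leq j\leq n_i]$ be graded by $\deg z_{ij}=e_i\in\ZZ^v$. We call $z_{i0},\dots,z_{in_i}$ the $i$-th block, and we use term orders with $z_{i0}<\dots<z_{in_i}$.

\begin{defn}
A $\ZZ^v$-graded ideal $I\subset S$ is \emph{Cartwright-Sturmfels} if its multigraded Hilbert series is that of some radical Borel fixed ideal $J$.
\end{defn}

In this case the multigraded generic initial ideal $\gin(I)$ equals $J$, by \cite[Theorem~3.5]{CDG1}. The class contains the ideals of $2$-minors and of maximal minors of row graded matrices of linear forms, and it is closed under elimination of variables. See \cite{CS,CDG2,CDG3} and the survey \cite{CDG4}.

For a monomial $\mu$, let $\tp(\mu)$ be the vector whose $i$-th entry is the largest $j$ with $z_{ij}\mid\mu$, or $-\infty$ if there is no such $j$. A radical Borel fixed ideal $J$ is stable under replacing a variable of a square-free monomial by a larger variable of the same block. Hence there is a subset $\cP$ of $\prod_i\{-\infty,0,\dots,n_i\}$, closed downwards, such that
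\begin{equation}\label{top}
\mu\notin J\iff\tp(\mu)\in\cP .
\end{equation}
Conversely, every subset that is closed downwards defines a radical Borel fixed ideal by (\ref{top}).

\begin{defn}
Let $A$ be a standard graded $K$-algebra and let $\Pi\subset A_1$ be a finite poset. A \emph{standard monomial} is a product $\pi_1\cdots\pi_r$ with $\pi_1\leq\dots\leq\pi_r$ in $\Pi$. The algebra $A$ is an \emph{ASL} on $\Pi$ if the following conditions hold.
\begin{itemize}
\item[(1)] The standard monomials are a $K$-basis of $A$.
\item[(2)] If $\pi,\rho\in\Pi$ are incomparable, then $\pi\rho$ is a linear combination of standard monomials $\sigma_1\sigma_2$ with $\sigma_1<\pi$ and $\sigma_1<\rho$.
\end{itemize}
\end{defn}

Thus all our ASLs are homogeneous. We recall some basic facts from \cite{DEP} and \cite[Chapter~7]{BH}. An ASL is reduced. The ideal generated by a downward closed subset of $\Pi$ is spanned by the standard monomials with a factor in it, and the quotient is an ASL on the complement. Two distinct minimal elements of $\Pi$ have product zero, while a least element is a non-zero divisor. For a suitable reverse lexicographic order, the initial ideal of the defining ideal of $A$ defines the Stanley-Reisner ring $K[\Pi]$ of the complex of chains of $\Pi$.

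This initial ideal is square-free, so $\depth A=\depth K[\Pi]$ by \cite{CV}. By Hochster's formula \cite[Section~5.3]{BH} we get
\begin{equation}\label{hochster}
\depth A\geq t\iff \widetilde H_j(\lk F;K)=0\ \mbox{ for all chains $F$ and all } j<t-|F|-1 .
\end{equation}
If $A$ is a domain, then $\Pi$ has a least element, and its complex of chains is pure and connected in codimension one \cite{KS}.

Condition (2) will always be checked as follows.

\begin{lemma}\label{crit}
Assume that the standard monomials are a basis of $A$. Assume also that, for all incomparable $\pi,\rho\in\Pi$, the product $\pi\rho$ lies in the sum of the spaces $\sigma A_1$ with $\sigma<\pi$ and $\sigma<\rho$. Then $A$ is an ASL on $\Pi$.
\end{lemma}

\begin{proof}
It is enough to show that $\sigma A_1$ lies in the span of the standard monomials $\sigma_1\sigma_2$ with $\sigma_1\leq\sigma$. We use induction on $\sigma$. Let $\tau\in\Pi$. If $\tau$ is comparable with $\sigma$, then $\sigma\tau$ is such a monomial. Otherwise $\sigma\tau$ lies in a sum of spaces $\sigma'A_1$ with $\sigma'<\sigma$, and the induction hypothesis applies.
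\end{proof}

\section{Straightening laws from generic initial ideals}\label{diag}

Let $I\subset S$ be Cartwright-Sturmfels and put $R=S/I$. Let $\cP$ be the set attached to $\gin(I)$ by (\ref{top}), and put $P=\cP\cap\NN^v$, ordered componentwise. The \emph{diagonal algebra} of $I$ is
$$T=\bigoplus_{w\geq0}T_w,\qquad T_w=R_{(w,\dots,w)} .$$
We assume that $T_1\neq0$, that is, $0\in P$.

Fix $m\geq1$. Let $S^{[m]}$ be the $\ZZ^{mv}$-graded polynomial ring on $m$ copies of each block of $S$. Sending each copy of $z_{ij}$ to its class in $R$ gives a surjection
$$S^{[m]}\longrightarrow\bigoplus_{(u^1,\dots,u^m)\in(\NN^v)^m}R_{u^1+\dots+u^m}.$$
Let $I^{[m]}$ be its kernel. For vectors $a^1,\dots,a^m$ with entries in $\NN\cup\{-\infty\}$, define $a^1\oplus\dots\oplus a^m$ by adding the finite entries in each position. The result is $-\infty$ in the positions where no entry is finite.

\begin{thm}\label{copies}
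For every $m\geq1$ the following hold.
\begin{itemize}
\item[(1)] The ideal $I^{[m]}$ is Cartwright-Sturmfels. Its generic initial ideal corresponds to
$$\cP^{[m]}=\{(a^1,\dots,a^m) : a^1\oplus\dots\oplus a^m\in\cP\}.$$
\item[(2)] The Veronese subring $T^{(m)}=\bigoplus_wT_{mw}$ is an ASL on the poset
$$P^{[m]}=\{(a^1,\dots,a^m)\in(\NN^v)^m : a^1+\dots+a^m\in P\}.$$
In particular, $T$ is an ASL on $P$.
\end{itemize}
\end{thm}

\begin{proof}
(1) The operation $\oplus$ is monotone, so $\cP^{[m]}$ is closed downwards. It therefore defines a radical Borel fixed ideal $J$ of $S^{[m]}$. We compare Hilbert functions.

In one block, the number of monomials of degree $u>0$ with top index $a$ is $\binom{a+u-1}{a}$. This is the coefficient of $x^a$ in $(1-x)^{-u}$. Hence for positive integers $u_1,\dots,u_r$ with sum $u$ we have
$$\sum_{a_1+\dots+a_r=a}\ \prod_{s=1}^r\binom{a_s+u_s-1}{a_s}=\binom{a+u-1}{a}.$$
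Fix a multidegree $(u^1,\dots,u^m)$ and a vector $a\in\cP$. For each block, apply the identity to those copies in which the degree is positive. It follows that the following two sets have the same size:
\begin{itemize}
\item the monomials of $S^{[m]}$ of degree $(u^1,\dots,u^m)$ whose top vector satisfies $a^1\oplus\dots\oplus a^m=a$;
\item the monomials of $S$ of degree $u^1+\dots+u^m$ with top vector $a$.
\end{itemize}
Summing over $a\in\cP$ gives $\dim_K(S^{[m]}/J)_{(u^1,\dots,u^m)}=\dim_KR_{u^1+\dots+u^m}$. So $I^{[m]}$ and $J$ have the same Hilbert series, and $\gin(I^{[m]})=J$.

(2) The diagonal algebra of $I^{[m]}$ is $T^{(m)}$, so by (1) we may assume that $m=1$. Choose general bases $\ell_{i0},\dots,\ell_{in_i}$ of the spaces $S_{e_i}$. The monomials in the $\ell_{ij}$ with top vector in $\cP$ then form a basis of $R$. For $0\leq a\leq(n_1,\dots,n_v)$ put $\ell_a=\prod_i\ell_{ia_i}\in T_1$.

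Every monomial of degree $(w,\dots,w)$ can be written uniquely as $\ell_{a^1}\cdots\ell_{a^w}$ with $a^1\leq\dots\leq a^w$, and its top vector is $a^w$. Hence the standard monomials on $\{\ell_a : a\in P\}$ are a basis of $T$. If $a,b\in P$ are incomparable, then $a\wedge b\in P$ is smaller than both, and $\ell_a\ell_b=\ell_{a\wedge b}\ell_{a\vee b}\in\ell_{a\wedge b}T_1$. Now apply Lemma~\ref{crit}.
\end{proof}

\begin{cor}\label{products}
Let $V_1,\dots,V_v$ be non-zero spaces of linear forms in a polynomial ring $K[y]$. The algebra $K[V_1\cdots V_v]$ and all its Veronese subrings are ASLs. In particular, the base ring of a transversal polymatroid is defined by a Gr\"obner basis of quadrics after a linear change of coordinates.
\end{cor}

\begin{proof}
The ring $K[t_1V_1,\dots,t_vV_v]$ is generated by linear forms in the rows of the Segre product $K[t_iy_j]$. Its defining ideal is thus obtained from the ideal of $2$-minors of a generic matrix by a change of coordinates in each row and an elimination. So it is Cartwright-Sturmfels, and its diagonal algebra is $K[V_1\cdots V_v]$. Transversal polymatroids correspond to spaces $V_i$ spanned by variables.
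\end{proof}

\begin{rmk}
Conca \cite{C} proved that $K[V_1\cdots V_v]$ is Koszul for all $V_i$, and that it is an ASL for generic $V_i$. The proof of Theorem~\ref{copies}(2) follows his idea, with the generic initial ideal taking the place of the genericity of the spaces. These algebras are normal, being direct summands of the multi-fiber rings shown to be normal in \cite{BC}.
\end{rmk}

\section{Two complete intersections}\label{ci}

For $c=1,2$ we define posets $\Omega_c$ by listing their levels. Each element is smaller than all the elements of the later levels:
$$\Omega_1:\ \alpha<\{\beta_1,\beta_2\}<\{\gamma,\delta\},\qquad\quad
\Omega_2:\ \alpha<\{\beta_1,\beta_2\}<\{\lambda_1,\lambda_2\}<\{\gamma,\delta\}.$$
Put $\Omega_c^\circ=\Omega_c\setminus\{\alpha,\gamma,\delta\}$ and $F=\beta_1\beta_2$. The complex of chains of $\Omega_c\setminus\{\alpha\}$ is a sphere of dimension $c$.

For $c=1$ let $Q=\beta_1^2+\beta_2^2$. For $c=2$ let $\Sigma\subset\PP^3$ be the smooth quadric $\beta_1\beta_2=\lambda_1\lambda_2$, on which $F$ cuts out a cycle of four lines. By Bertini's theorem we can choose a quadratic form $Q$ in $\beta_1,\beta_2,\lambda_1,\lambda_2$ that cuts out a smooth curve on $\Sigma$, meeting this cycle transversally in eight points. Set
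\begin{align*}
E_1&=K[\alpha,\beta_1,\beta_2,\gamma,\delta]/(\beta_1\beta_2-\alpha\delta,\ \gamma\delta-Q),\\
E_2&=K[\alpha,\beta_1,\beta_2,\lambda_1,\lambda_2,\gamma,\delta]/(\beta_1\beta_2-\alpha\delta,\ \lambda_1\lambda_2-\alpha\delta,\ \gamma\delta-Q).
\end{align*}
Besides the degree, these rings have a second grading, which we call \emph{weight}. The elements $\alpha,\gamma$ have weight $0$, the elements of $\Omega_c^\circ$ have weight $1$, and $\delta$ has weight $2$.

\begin{lemma}\label{E}
The ring $E_c$ is a complete intersection of dimension $c+2$ and an ASL on $\Omega_c$. It is geometrically integral, and $E_2$ is geometrically normal.
\end{lemma}

\begin{proof}
Take the reverse lexicographic order given by a linear extension of $\Omega_c$. The leading terms of the equations are the products of the incomparable pairs, and they are pairwise coprime. So $E_c$ is a complete intersection of dimension $c+2$, and the standard monomials are a basis. Lemma~\ref{crit} shows that it is an ASL.

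For the rest we may assume that $K$ is algebraically closed. By the choice of $Q$ we have $\dim E_c/(\delta)=c+1$, so $\delta$ is a non-zero divisor. After inverting $\delta$ we can eliminate $\alpha$ and $\gamma$. What remains is $K[\beta_1,\beta_2,\delta^{\pm1}]$ for $c=1$, and the Laurent ring in $\delta$ over the coordinate ring of $\Sigma$ for $c=2$. Both are domains, hence so is $E_c$.

Consider a point of $X=\Proj E_2$ at which some element of $\Omega_2^\circ$ does not vanish. Near it, $X$ is defined inside $\Sigma\times\mathbb A^3$ by $F=\alpha\delta$ and $Q=\gamma\delta$. If $\delta\neq0$, the derivatives with respect to $\alpha$ and $\gamma$ show that the point is smooth. If $\delta=0$, then $F=Q=0$. The differentials of $F$ and $Q$ are then independent on $\Sigma$, and the point is smooth again. The remaining points of $X$ are the coordinate point of $\delta$ and the points of the line
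$$Z=\{\beta_1=\beta_2=\lambda_1=\lambda_2=\delta=0\}.$$
So the singular locus has codimension at least two, and $E_2$ is normal by Serre's criterion.
\end{proof}

\section{Domains that are not Cohen-Macaulay}\label{noncm}

Let $T$ and $P$ be as in Section~\ref{diag}. Write $E_c(w)$ for the part of $E_c$ of weight $w$, and define
$$A_c(T)=\bigoplus_{w\geq0}E_c(w)\otimes_KT_w\ \subseteq\ E_c\otimes_KT .$$
We grade this algebra by the degree of the first factor.

Let $\Pi_c(P)$ be the set with elements
$$\alpha,\qquad \xi_a\ \ (\xi\in\Omega_c^\circ,\ a\in P),\qquad\gamma,\qquad\delta_{ab}\ \ ((a,b)\in P^{[2]}).$$
We order it as follows. The element $\alpha$ is the least one, and $\xi_a<\gamma$ for all $\xi$ and $a$. The other relations are
\begin{align*}
\xi_a\leq\eta_{a'}&\iff\xi\leq\eta\mbox{ and }a\leq a',\\
\xi_a<\delta_{a'b}&\iff a\leq a',\\
\delta_{ab}\leq\delta_{a'b'}&\iff a\leq a'\mbox{ and }b\leq b'.
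\end{align*}

\begin{thm}\label{main}
Let $T$ be the diagonal algebra of a Cartwright-Sturmfels ideal. Assume that $T$ is a domain of dimension $k+1$, and let $c\in\{1,2\}$. Then:
\begin{itemize}
\item[(1)] $A_c(T)$ is an ASL on $\Pi_c(P)$.
\item[(2)] $A_c(T)$ is a domain. If $T$ is normal, then $A_2(T)$ is normal.
\item[(3)] $\dim A_c(T)=c+k+2$ and $\depth A_c(T)=c+2$.
\end{itemize}
In particular, $A_c(T)$ is not Cohen-Macaulay when $k\geq1$.
\end{thm}

The proof needs bases of the spaces $T_w$ that are adapted to a mixture of factors of weight one and of weight two.

\begin{lemma}\label{mixed}
There are bases $\ell_{ij}$ and $\ell'_{ij}$ of the spaces $S_{e_i}$ with the following property. Put $\ell_a=\prod_i\ell_{ia_i}$ and $\ell'_b=\prod_i\ell'_{ib_i}$. For all $p,q\geq0$, a basis of $T_{p+2q}$ is given by the products
$$\ell_{a^1}\cdots\ell_{a^{p+q}}\,\ell'_{b^1}\cdots\ell'_{b^q},\qquad a^1\leq\dots\leq a^{p+q},\quad b^1\leq\dots\leq b^q,$$
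with $a^{p+q}+b^q\in P$. For $q=0$ the last condition reads $a^p\in P$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{copies}(1) with $m=2$. Take general coordinates $\ell_{ij}$ on the first copy of the blocks and $\ell'_{ij}$ on the second. Consider the multidegree that equals $p+q$ on each block of the first copy and $q$ on each block of the second. The component of $S^{[2]}/I^{[2]}$ of this multidegree is $T_{p+2q}$. The products in the statement are exactly the monomials of this multidegree outside $\gin(I^{[2]})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $A=A_c(T)$ and $\Pi=\Pi_c(P)$.

(1) We place $\Pi$ in $A_1$ by
$$\alpha=\alpha\otimes1,\qquad\gamma=\gamma\otimes1,\qquad\xi_a=\xi\otimes\ell_a,\qquad\delta_{ab}=\delta\otimes\ell_a\ell'_b .$$
A standard monomial of $E_c$ has the form $M=\alpha^r\xi^1\cdots\xi^p\gamma^s\delta^q$, where $\xi^1\leq\dots\leq\xi^p$ lie in $\Omega_c^\circ$ and $sq=0$. Its weight is $p+2q$. Tensor each $M$ with the basis that Lemma~\ref{mixed} gives for this pair $(p,q)$. The result is a basis of $A$, whose elements are
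$$\alpha^r\,\xi^1_{a^1}\cdots\xi^p_{a^p}\,\gamma^s\,\delta_{a^{p+1}b^1}\cdots\delta_{a^{p+q}b^q}.$$
Since $P$ is closed downwards, these are precisely the standard monomials on $\Pi$, each occurring once.

We now check the second hypothesis of Lemma~\ref{crit}. There are five kinds of incomparable pairs.

If $\xi,\eta$ are incomparable in $\Omega_c^\circ$, then $\xi_a\eta_{a'}=\alpha\cdot(\delta\otimes\ell_a\ell_{a'})\in\alpha A_1$.

The next three kinds are covered by the identities
\begin{align*}
\xi_a\eta_{a'}&=\xi_{a\wedge a'}\cdot(\eta\otimes\ell_{a\vee a'})\qquad\mbox{for }\xi\leq\eta,\\
\xi_a\delta_{a'b}&=\xi_{a\wedge a'}\cdot(\delta\otimes\ell_{a\vee a'}\ell'_b),\\
\delta_{ab}\delta_{a'b'}&=\delta_{a\wedge a',\,b\wedge b'}\cdot(\delta\otimes\ell_{a\vee a'}\ell'_{b\vee b'}).
\end{align*}
In each of them the second factor on the right lies in $A_1$. The first factor on the right is an element of $\Pi$ that is less than or equal to both factors on the left. It is strictly smaller when these are incomparable.

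Finally, write $Q=\sum q_{\xi\eta}\xi\eta$ with $\xi,\eta\in\Omega_c^\circ$. Then
$$\gamma\delta_{ab}=Q\otimes\ell_a\ell'_b=\sum q_{\xi\eta}\,\xi_a\cdot(\eta\otimes\ell'_b),$$
and $\xi_a$ is smaller than both $\gamma$ and $\delta_{ab}$. This proves (1).

(2) By Lemma~\ref{E}, the ring $E_c\otimes T$ is a domain, hence so is $A$. If $T$ is normal, then $E_2\otimes T$ is normal, because it is flat over $T$ with normal fibers. Grade it by the weight in $E_2$ minus the degree in $T$. Then $A$ is the part of degree zero. So $A$ is a direct summand of a normal domain, and it is normal.

(3) Since $T$ is an ASL on $P$, the longest chains of $P$ have $k+1$ elements. The open interval $(\alpha,\gamma)$ of $\Pi$ is $\Omega_c^\circ\times P$, so $\Pi$ has a maximal chain with $c+k+2$ elements. By (2) all maximal chains have this size, and $\dim A=c+k+2$.

Consider the map of $\Pi\setminus\{\alpha\}$ to itself given by $\xi_a\mapsto\xi_0$, $\delta_{ab}\mapsto\delta_{00}$ and $\gamma\mapsto\gamma$. It preserves the order and sends each element to a smaller or equal one. So it is a homotopy equivalence onto its image, which is isomorphic to $\Omega_c\setminus\{\alpha\}$. Thus $\lk\{\alpha\}$ has the homotopy type of a sphere of dimension $c$. By (\ref{hochster}) we get $\depth A\leq c+2$.

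For the opposite inequality we verify (\ref{hochster}) with $t=c+2$. If $\alpha\notin F$, then $\lk F$ is a cone. The chain $F=\{\alpha\}$ has just been treated. Chains with at most $c+1$ elements have a non-empty link, by purity. It remains to show, for $c=2$, that $\lk\{\alpha,\pi\}$ is connected for every $\pi\neq\alpha$.

This link is the join of the interval $(\alpha,\pi)$ and of $\Pi_{>\pi}$, so it is connected if both are non-empty. If $\pi$ is maximal, then $(\alpha,\pi)$ contains $(\lambda_1)_0$. Each of its elements is greater than or equal to $(\beta_1)_0$ or $(\beta_2)_0$, and these two lie below $(\lambda_1)_0$. If $\pi$ covers $\alpha$, then $\pi=(\beta_i)_0$ for some $i$. In this case each element of $\Pi_{>\pi}$ is at most $\gamma$ or lies above $(\lambda_1)_0$, and $\pi<(\lambda_1)_0<\gamma$. In both cases the link is connected.
\end{proof}

\begin{cor}\label{pairs}
Let $t<d$ be integers. An ASL domain over $K$ of depth $t$ and dimension $d$ exists if and only if $t\geq3$. If $t\geq4$, it can be chosen normal.
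\end{cor}

\begin{proof}
Let $A$ be an ASL domain of dimension $d$ on $\Pi$, with least element $\alpha$. The links of the chains not containing $\alpha$ are cones. The complex $\lk\{\alpha\}$ is pure of dimension $d-2$, and it is connected if $d\geq3$. Hence (\ref{hochster}) gives $\depth A\geq\min\{3,d\}$.

Conversely, let $T$ be a polynomial ring in $k+1$ variables with $k=d-t$. It is the diagonal algebra of the zero ideal for $v=1$. For $t=3$ take $A_1(T)$. For $t\geq4$ take a polynomial ring in $t-4$ variables over $A_2(T)$. This is an ASL, since adjoining a variable amounts to adjoining a new least element to the poset.
\end{proof}

\begin{rmk}
The smallest examples come from $T=K[y_0,y_1]$. Here Lemma~\ref{mixed} can be checked by hand, with $\ell_0=\ell'_1=y_0$ and $\ell_1=\ell'_0=y_1$. The normal domain $A_2(T)$ is the subalgebra of $E_2[y_0,y_1]$ generated by the $13$ elements
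$$\alpha,\quad\beta_iy_j,\quad\lambda_iy_j,\quad\gamma,\quad\delta y_0y_1,\quad\delta y_0^2,\quad\delta y_1^2 .$$
Its Hilbert function begins with $1,13,67,219,549$, and its Hilbert series is
$$\frac{1+8x+12x^2+4x^3-x^4}{(1-x)^5}.$$
The negative coefficient confirms, without using \cite{CV}, that the ring is not Cohen-Macaulay.
\end{rmk}

\section{Veronese subrings}\label{ver}

By Theorem~\ref{copies}, the Veronese subrings of the diagonal algebra of a Cartwright-Sturmfels ideal are ASLs. We now show that this fails for the normal Gorenstein ASL domain $E_2$. In this section $K=\CC$.

\begin{thm}\label{veronese}
For $m\geq10$ the Veronese subring $E_2^{(m)}$ is not an ASL on any poset.
\end{thm}

We use two properties of an arbitrary ASL $B$ on a poset $\Pi$. Both come from the flat degeneration of $\Proj B$ to $\Proj K[\Pi]$.
\begin{itemize}
\item[(a)] $\Proj B$ has Du Bois singularities. Indeed, Stanley-Reisner schemes are of $F$-pure type, hence Du Bois \cite{S2}. Moreover, in a flat projective family over a smooth curve, the fibers near a Du Bois fiber are Du Bois \cite{KoS}.
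\item[(b)] If $\Pi$ has a least element, then $H^i(\Proj B,\cO)=0$ for $i>0$. Indeed, for $\Proj K[\Pi]$ these groups are the cohomology of the complex of chains, which is a cone. Semicontinuity gives the claim.
\end{itemize}

We also note that $\Proj B$ is the union of the closed subschemes $\Proj B_\beta$, where $\beta$ runs over the minimal elements of $\Pi$ and $B_\beta=B/(\pi:\pi\not\geq\beta)$. This holds because the ideals $(\pi:\pi\not\geq\beta)$ are spanned by standard monomials, and no standard monomial lies in all of them. Each $B_\beta$ is an ASL on a poset with least element $\beta$.

\begin{lemma}\label{surface}
Let $B$ be an ASL of dimension three. Let $p$ be a closed point at which $Y=\Proj B$ is a normal surface. Then $Y$ has at worst a rational singularity at $p$.
\end{lemma}

\begin{proof}
Near $p$ the scheme $Y$ coincides with some $\Proj B_\beta$. So we may assume that the poset has a least element $\beta$. Then $\Gamma=\Proj B/(\beta)$ is a reduced ample Cartier divisor on $Y$. It is Du Bois by (a). By (b), it is a union of schemes of dimension at most one with $H^1(\cO)=0$. Hence all the curves in $\Gamma$ are rational.

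Suppose that $p\in\Gamma$. By \cite[Theorem~5.1]{S1}, a variety has rational singularities if it contains a Du Bois Cartier divisor with smooth complement. This applies to a neighborhood of $p$.

Suppose now that $p\notin\Gamma$, and that $p$ is not a rational singularity. Let $\bar Y$ be the normalization of the component of $Y$ through $p$. We have $H^2(Y,\cO)=0$ by (b). This vanishing passes to the component and to its normalization, since coherent sheaves on $Y$ have no $H^3$ and sheaves supported on curves have no $H^2$. Let $\rho:Y'\to\bar Y$ be a projective resolution of the single point $p$. The Leray spectral sequence gives an exact sequence
$$H^1(Y',\cO)\longrightarrow(R^1\rho_*\cO_{Y'})_p\longrightarrow H^2(\bar Y,\cO)=0 .$$
So $H^1(Y',\cO)\neq0$. As $Y'$ is normal and projective, $\Pic^0(Y')$ is a non-zero abelian variety. Hence $Y'$ has a non-constant morphism $f$ to an abelian variety \cite[Section~5]{Kl}.

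Let $\Gamma'$ be the pullback of $\Gamma$ to $Y'$. Then $\Gamma'^2>0$. Since $\Gamma$ is reduced and Cartier, $Y$ is regular at the generic points of the curves in $\Gamma$. Since moreover $p\notin\Gamma$, the components of $\Gamma'$ are birational to curves in $\Gamma$. They are therefore rational, and $f$ contracts them. Let $L$ be the pullback by $f$ of an ample divisor. It is nef and $L\cdot\Gamma'=0$. By the Hodge index theorem $L$ is numerically trivial. So $f$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{veronese}]
Let $X=\Proj E_2$. It is a normal Gorenstein threefold, and it contains the line $Z$ of Section~\ref{ci}. We first describe $X$ along $Z$.

For $z=[\alpha:\gamma]\in Z$, let $C_z\subset\Sigma$ be the curve $\gamma F=\alpha Q$. These curves form a pencil of anticanonical curves, with eight distinct base points and with a smooth member. Blowing up the base points gives a relatively minimal elliptic surface with a section and with Euler number $12$. The cycle $F=0$ contributes $4$ to this number, and every other singular fiber contributes at least $1$. Hence the set $Z^\circ$ of the points $z$ such that $C_z$ is smooth omits at most nine points of $Z$.

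On the open set of $X$ where $\alpha$ or $\gamma$ is non-zero, we can eliminate $\delta$. This open set maps to $Z$ by $[\alpha:\gamma]$. Locally over $Z$ it is defined in $Z\times\mathbb A^4$ by
$$\beta_1\beta_2=\lambda_1\lambda_2,\qquad\gamma F=\alpha Q .$$
So the fiber over $z$ is the affine cone over $C_z$. Let $\pi:\widetilde X\to X$ be the blow-up of $Z$, and let $G$ be its exceptional divisor. Over $Z^\circ$, the variety $\widetilde X$ is smooth along $G$, and $G\to Z$ is smooth with fibers $C_z$. The two equations have order two along $Z$, which has codimension four in $Z\times\mathbb A^4$. By adjunction the discrepancy of $G$ is $3-2-2=-1$.

Assume now that $B=E_2^{(m)}$ is an ASL for some $m\geq10$. As $B$ is a domain, its poset has a least element $\mu$, which is a form of degree $m$ in $E_2$. Let $D=\Proj B/(\mu)$ be the corresponding Cartier divisor of $X$. It is Gorenstein, and it is Du Bois by (a). In particular it is seminormal. A seminormal Gorenstein Du Bois scheme is semi log canonical \cite[Theorem~4.2]{D}. By inversion of adjunction \cite{Ka}, the pair $(X,D)$ is log canonical on a neighborhood $U$ of $D$.

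The line $Z$ meets $D$, so its generic point lies in $U$. If $Z$ were contained in $D$, the discrepancy of $G$ for the pair would be less than $-1$. Hence $Z\not\subseteq D$, and $Z\cap U$ is a log canonical center of $(U,D)$. So are the components of $D$. A union of log canonical centers of a log canonical pair is seminormal, see \cite{A} and \cite[Theorem~9.1]{F}. Thus $(Z\cap U)\cup D$ is seminormal.

This forces the scheme $Z\cap D$ to be reduced. Otherwise, gluing $Z\cap U$ and $D$ along $(Z\cap D)_{\rm red}$ would give a finite bijection onto the union that preserves the residue fields and is not an isomorphism. So $Z\cap D$ consists of $m$ distinct points. As $m\geq10$, one of them, say $p$, lies in $Z^\circ$.

Near $\pi^{-1}(p)$, the Cartier divisor $\pi^{-1}(D)$ meets $G$ scheme-theoretically in the smooth curve $C_p$. So $\pi^{-1}(D)$ is smooth along $C_p$. It follows that $p$ is an isolated singularity of $D$, and $D$ is normal at $p$ because it is Cohen-Macaulay. Near $p$, the map $\pi^{-1}(D)\to D$ is a resolution whose exceptional curve $C_p$ has genus one. Hence the singularity is not rational. This contradicts Lemma~\ref{surface}, applied to the ASL $B/(\mu)$.
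\end{proof}

\begin{rmk}
Two cases are not decided here. We do not know whether $E_2^{(m)}$ is an ASL for $2\leq m\leq9$. We also do not know whether, in characteristic zero, a normal ASL domain of dimension at least four can have depth three.
\end{rmk}

\end{document}
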